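\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Monodromy and simultaneous resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, the monodromy groups for which Abhyankar's simultaneous resolution problem, in its strong or its weak form, always has a solution.
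\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $K$ be the function field of a complex algebraic variety of dimension $n\ge 2$, and $L$ a finite extension of $K$. A \emph{model} of $K$ is a normal projective variety with function field $K$. Abhyankar asked in \cite{Ab56} whether $L/K$ has a \emph{simultaneous resolution}, i.e., a smooth model of $K$ whose normalization in $L$ is smooth. When the model of $K$ is allowed to be singular, one speaks of a \emph{weak} simultaneous resolution.

For surfaces, it was shown in \cite{Ab56} that cyclic extensions of degree $2$ or $3$ have simultaneous resolutions, and that there are cyclic counterexamples of every prime degree $p\ge 5$. The positive result was extended to composita of quadratic extensions in \cite{AK}; for triple covers, see \cite{Tan}. Cyclic counterexamples of every degree $\ge 4$ were given in \cite{AG}, in response to a question of Chinburg. (The problem is also the subject of the thesis \cite{Gu}, which we have not been able to consult.) Weak simultaneous resolutions exist for Galois extensions, by equivariant resolution of singularities. Abhyankar conjectured that they always exist, and this was disproved by Cutkosky \cite{Cut}. In the setting of stacks, smooth coarse spaces can be reached by combining blowups with root constructions \cite{Bergh}, but the latter are not available for varieties.

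These results lead to the problem of deciding for which monodromy groups a simultaneous resolution, or a weak one, always exists. The two versions can be treated together. Let
\[
L=L_1\times\cdots\times L_s
\]
be a finite \'etale $K$-algebra. Its \emph{monodromy group} is the image
\[
G\subset \fS(\Omega),\qquad \Omega:=\operatorname{Hom}_K(L,\bar K),
\]
of the absolute Galois group of $K$. We say that a model of $K$ \emph{resolves} $L$ if its normalization in $L$ is smooth. For a field $L$, a weak simultaneous resolution is a model resolving $L$, and a simultaneous resolution is a model resolving $K\times L$.

Consider the following conditions on a permutation group $G\subset\fS(\Omega)$:
\begin{itemize}
\item[($\mathbf O$)] \textbf{Order:} every element of $G$ that fixes a point of $\Omega$ has order at most $3$.
\item[($\mathbf N$)] \textbf{Nesting:} for all commuting $g,h\in G$, one of the fixed sets $\Omega^g$, $\Omega^h$ contains the other.
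\end{itemize}
Our main result solves the problem:

\begin{theo}
\label{theo:main}
Let $n\ge 2$ and let $G\subset\fS(\Omega)$ be a finite permutation group. The following are equivalent:
\begin{itemize}
\item[(i)] Every \'etale algebra with monodromy group $G$, over a function field of dimension $n$, is resolved by some model.
\item[(ii)] $G$ satisfies $(\mathbf O)$ and $(\mathbf N)$.
\end{itemize}
When $(\mathbf O)$ fails, there are counterexamples to $\mathrm{(i)}$ over every function field of dimension $n$, e.g., over $\bC(x_1,\ldots,x_n)$.
\end{theo}

For the original question, the groups can be listed.

\begin{coro}
\label{coro:list}
Let $n\ge 2$ and let $G\subset \fS(\Omega)$ be transitive. All extensions of $n$-dimensional function fields with monodromy group $G$ have simultaneous resolutions if and only if either
\begin{itemize}
\item[(a)] $G$ acts simply transitively and has no element of order $>3$, or
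\item[(b)] $G=\bF_q^r\rtimes\bF_q^\times$, acting on $\Omega=\bF_q^r$, with $q\in\{3,4\}$ and $r\ge 1$.
\end{itemize}
\end{coro}

We record some special cases, valid in all dimensions $n\ge 2$:
\begin{itemize}
\item \textbf{Galois extensions:} Simultaneous resolution is always possible for $\fS_3$, for $\fA_4$, and for all groups of exponent $2$ or $3$. There are counterexamples for every nonabelian simple group.
\item \textbf{Degree $\le 4$:} Simultaneous resolution is always possible in degrees $2$ and $3$. In degree $4$, this holds exactly for the monodromy groups $(\bZ/2\bZ)^2$ and $\fA_4$. The weak version already fails in degree $4$, for the dihedral group and for $\fS_4$.
\item \textbf{Degree $5$:} The groups for which weak simultaneous resolution is always possible are exactly those contained in $\fA_5$.
\end{itemize}

For many groups the obstruction is stable.

\begin{theo}
\label{theo:stable}
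Let $G$ be a finite group with an element of order $p^2$, for some prime $p$, and let $K$ be any function field of dimension $\ge 2$. There is a Galois extension $L/K$ with group $G$ such that
\[
L(t_1,\ldots,t_r)/K(t_1,\ldots,t_r)
\]
has no simultaneous resolution, for any $r\ge 0$.
\end{theo}

We do not know whether there is such a stable counterexample for $G=\bZ/p\bZ$ with $p\ge 5$.

Resolving models are constructed in Section~\ref{sect:sub}, by subdividing a cone complex so that it becomes smooth for several lattices at once. The converse is proved in Section~\ref{sect:obs}, and Theorem~\ref{theo:stable} in Section~\ref{sect:stable}.

\section{Subdivisions}
\label{sect:sub}

Here we prove the implication $\mathrm{(ii)}\Rightarrow\mathrm{(i)}$ of Theorem~\ref{theo:main}, in a more precise form.

\begin{prop}
\label{prop:exist}
Let $L$ be an \'etale $K$-algebra whose monodromy group satisfies $(\mathbf O)$ and $(\mathbf N)$. Let $Y$ be a smooth model of $K$, such that $L$ is unramified outside a simple normal crossing divisor $D\subset Y$. Then $L$ is resolved by a projective toroidal modification of $(Y,D)$. If $K$ is a factor of $L$, this modification can be taken to be a sequence of blowups of smooth boundary strata.
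\end{prop}

We use cone complexes and their integral structures as in \cite[Chapter II]{KKMS}. An integral structure $\Lambda$ on a finite cone complex $\Sigma$ assigns to each cone $\sigma$ a lattice $\Lambda_\sigma$ in its span, for which $\sigma$ is rational, compatibly with passage to faces. A cone is \emph{$\Lambda$-smooth} if it is spanned by a basis of $\Lambda_\sigma$. Every such complex can be made $\Lambda$-smooth by finitely many star subdivisions at rational rays, and these are projective subdivisions.

Given a lattice $N$, a homomorphism $\varphi\colon N\to G$, and $\omega\in\Omega$, put
\begin{equation}
\label{eqn:Nomega}
N_\omega:=\{v\in N\mid \varphi(v)\,\omega=\omega\}.
\end{equation}
The proof rests on two lemmas.

\begin{lemm}
\label{lemm:chain}
Assume $(\mathbf O)$ and $(\mathbf N)$. Then the lattices $N_\omega$ are totally ordered by inclusion, and the quotient of the largest by the smallest is annihilated by $2$ or by $3$.
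\end{lemm}

\begin{proof}
If $u\in N_\omega\setminus N_{\omega'}$ and $v\in N_{\omega'}\setminus N_\omega$, then $\varphi(u)$ and $\varphi(v)$ violate $(\mathbf N)$. If $v$ is in the largest lattice, then $\varphi(v)$ has a fixed point, so $2v$ or $3v$ is in $\ker(\varphi)$, by $(\mathbf O)$. The quotient is thus an abelian group without elements of order $>3$, and such a group is annihilated by $2$ or by $3$.
\end{proof}

Suppose that $\Sigma$ is smooth for an integral structure $N$. By the \emph{generators} of a cone we mean the $N$-primitive vectors on its rays. An \emph{ordinary} star subdivision is a star subdivision at the sum of the generators of a cone. It preserves $N$-smoothness.

\begin{lemm}
\label{lemm:star}
Let $\Lambda\subset N$ be integral structures on $\Sigma$. Assume that $\Sigma$ is $N$-smooth and that each $N_\sigma/\Lambda_\sigma$ is annihilated by $2$ or by $3$. Then a sequence of ordinary star subdivisions leads to a $\Lambda$-smooth complex $\Sigma'$ with the following property:
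\begin{itemize}
\item[$(*)$] if $\sigma'\in\Sigma'$ lies in a cone $\sigma\in\Sigma$ of the same dimension, then every generator of $\sigma$ that belongs to $\Lambda$ is a generator of $\sigma'$.
\end{itemize}
\end{lemm}

\begin{proof}
Write $\delta(\sigma)$ for the number of generators of $\sigma$ that are not in $\Lambda$. Let $\tau$ be minimal among the cones that are not $\Lambda$-smooth. Let $v_1,\ldots,v_r$ be its generators, and $p\in\{2,3\}$ the exponent of $N_\tau/\Lambda_\tau$.

The $\Lambda$-primitive vector on the $i$-th ray is $v_i$ or $pv_i$. These vectors span a proper sublattice of $\Lambda_\tau$. We choose
\[
z=c_1v_1+\cdots+c_rv_r\in\Lambda_\tau
\]
outside this sublattice, with $0\le c_i<p$, and with $c_i=0$ whenever $v_i\in\Lambda$. Since the proper faces of $\tau$ are $\Lambda$-smooth, no $c_i$ vanishes. In particular, no $v_i$ is in $\Lambda$. Put
\[
v:=v_1+\cdots+v_r .
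\]

If all $c_i$ are equal, then $v\in\Lambda$, and we subdivide at $v$.

Otherwise $p=3$, and both $I:=\{i\mid c_i=1\}$ and $J:=\{j\mid c_j=2\}$ are nonempty. The vectors
\[
z=v+\sum_{j\in J}v_j\qquad\text{and}\qquad z':=3v-z=v+\sum_{i\in I}v_i
\]
are in $\Lambda$. We subdivide at $v$, then at $z$, and then at $z'$. The last two subdivisions are the ordinary ones for the cones spanned by $\{v\}\cup\{v_j\}_{j\in J}$ and $\{v\}\cup\{v_i\}_{i\in I}$. Let $\sigma$ be a cone containing $\tau$. After the first subdivision, a cone of full dimension in $\sigma$ omits exactly one of $v_1,\ldots,v_r$. It therefore has exactly one of these two cones as a face.

In both cases, cones not containing $\tau$ are unchanged. For $\sigma\supset\tau$, the generators of a resulting cone $\sigma'$ of full dimension in $\sigma$ arise from those of $\sigma$ in one of two ways: one of the $v_i$ is replaced by a vector in $\Lambda$, or two of the $v_i$ are replaced by $v$ and a vector in $\Lambda$. Hence $(*)$ holds, and $\delta(\sigma')<\delta(\sigma)$.

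Each such step replaces some maximal cones by finitely many cones with smaller $\delta$. So the process terminates, and the final complex is $\Lambda$-smooth.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $\Sigma$ be the cone complex of $(Y,D)$. The standard lattice of a cone $\sigma$ is the local fundamental group of $Y\setminus D$ at a point of the corresponding open stratum. It has a monodromy homomorphism to $G$, well-defined up to conjugation and compatible with faces. By Lemma~\ref{lemm:chain}, the lattices \eqref{eqn:Nomega}, listed with repetitions, form a chain
\[
\Lambda_{1,\sigma}\subset\cdots\subset\Lambda_{d,\sigma},\qquad d:=|\Omega|,
\]
with $\Lambda_{d,\sigma}/\Lambda_{1,\sigma}$ annihilated by some $p_\sigma\in\{2,3\}$. Intersecting with the span of a face preserves inclusions, so we obtain integral structures $\Lambda_1\subset\cdots\subset\Lambda_d$ on $\Sigma$.

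A projective rational subdivision $\Sigma'$ of $\Sigma$ determines a model $Y'\to Y$. By Abhyankar's lemma, the normalization of $Y'$ in $L$ is, locally analytically over the stratum of $\sigma$, the product of a smooth space with the toric variety defined by the fan $\Sigma'|_\sigma$ and one of the lattices $\Lambda_{i,\sigma}$. It suffices, therefore, to make $\Sigma$ smooth for every $\Lambda_i$.

We first make $\Sigma$ smooth for $N:=\Lambda_d$. Then we apply Lemma~\ref{lemm:star} to $\Lambda_1,\ldots,\Lambda_{d-1}$, in this order. A cone $\sigma$ is $\Lambda_i$-smooth if and only if $\Lambda_{i,\sigma}$ is spanned by $p_\sigma N_\sigma$ and the generators of $\sigma$ that lie in $\Lambda_i$. For $j>i$ these generators lie in $\Lambda_j$. By $(*)$, the step for $\Lambda_j$ preserves $\Lambda_i$-smoothness.

If $K$ is a factor of $L$, then $\Lambda_d$ is the standard integral structure. The first step is then unnecessary, and ordinary star subdivisions correspond to blowups of strata.
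\end{proof}

\section{Obstructions}
\label{sect:obs}

We turn to the converse.

\begin{prop}
\label{prop:obs}
Let $n\ge 2$. If $G$ violates $(\mathbf O)$ or $(\mathbf N)$, then over some $n$-dimensional function field $K$ there is an \'etale algebra with monodromy group $G$ that is not resolved by any model. If $G$ violates $(\mathbf O)$, then $K$ can be prescribed.
\end{prop}

Call a homomorphism $\varphi\colon\bZ^2\to G$ \emph{obstructed} if no subdivision of the positive quadrant is smooth for all of the lattices \eqref{eqn:Nomega}. We will produce obstructed homomorphisms, and then realize them as local monodromy along subvarieties that no resolving model can avoid.

The first lemma expresses, in terms of lattices, the recurrence under blowups behind the cyclic examples of \cite{Ab56} and \cite{AG}. The bookkeeping by symbols is dual to that of \cite{KPT}.

\begin{lemm}
\label{lemm:cycle}
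Let $\Lambda'\subset\Lambda$ be lattices of rank $2$, with cyclic quotient of order $m\ge 4$. Then there is a rational two-dimensional cone with no subdivision that is smooth for both.
\end{lemm}

\begin{proof}
Write $\Lambda'$ as the kernel of a homomorphism $\chi\colon\Lambda\to\bZ/m\bZ$ that takes the values $1$, $0$ on some basis. To an ordered basis $(u,v)$ of $\Lambda$ we attach the symbol $[\chi(u),\chi(v)]$. Let $\cP$ be the set of cones spanned by bases with symbol
\[
[\varepsilon,\varepsilon b],\qquad \varepsilon=\pm 1,\quad 2\le b\le m-2 .
\]
It is nonempty, since $m\ge 4$.

Suppose that some cone in $\cP$ has a subdivision smooth for both lattices, and choose the cone and the subdivision so that the number of rays is minimal. The cone itself is not $\Lambda'$-smooth. Indeed, its $\Lambda'$-primitive vectors are $mu$ and $ev$, with $e>1$, and they span a sublattice of index $me>m$ in $\Lambda$. So the subdivision is nontrivial. A nontrivial $\Lambda$-smooth subdivision contains the ray through $u+v$ \cite[Section 10.4]{CLS}. If $b<m-2$, then $(u,u+v)$ has symbol $[\varepsilon,\varepsilon(b+1)]$. If $b=m-2$, then $(u+v,v)$ has symbol $[-\varepsilon,-2\varepsilon]$. Either way, we get a cone in $\cP$ whose subdivision has fewer rays, a contradiction.
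\end{proof}

Two branches over the same point may impose incompatible conditions, as in Cutkosky's example \cite{Cut}. This is what happens when $(\mathbf N)$ fails.

\begin{lemm}
\label{lemm:phi}
If $(\mathbf O)$ or $(\mathbf N)$ fails, then there is an obstructed homomorphism. If $(\mathbf O)$ fails, there is one with cyclic image.
\end{lemm}

\begin{proof}
It suffices to find $\varphi\colon N=\bZ^2\to G$, points $\omega,\omega'\in\Omega$, and an integer $c\ge 1$, such that $cN_{\omega'}\subset N_\omega$ with cyclic quotient of order $\ge 4$. Indeed, rescaling a lattice does not affect smoothness of cones, so Lemma~\ref{lemm:cycle} gives a cone with no subdivision smooth for both $N_\omega$ and $N_{\omega'}$. When we cut it into $N$-smooth cones, one of the pieces has the same property. We take its generators as a new basis of $N$.

Suppose that $(\mathbf N)$ fails. There are commuting $g,h\in G$ and points
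\[
\omega\in\Omega^g\setminus\Omega^h,\qquad \omega'\in\Omega^h\setminus\Omega^g .
\]
For $\varphi(i,j):=g^ih^j$ we have
\[
N_\omega=\bZ\oplus b\bZ,\qquad N_{\omega'}=a\bZ\oplus\bZ,\qquad a,b\ge 2,
\]
and $N_\omega/bN_{\omega'}\simeq\bZ/ab\bZ$.

Suppose that $(\mathbf O)$ fails, so that some $g$ of order $\ge 4$ fixes a point $\omega$. If $g$ has a cycle of length $\ge 4$, we choose $\omega'$ in this cycle and put $\varphi(i,j):=g^i$ and $c:=1$. If not, $g$ has cycles of lengths $2$ and $3$, and the previous case applies to the pair $g^2$, $g^3$.
\end{proof}

Let $L$ be an \'etale $K$-algebra and $Y$ a model of $K$. A \emph{node of type $\varphi$} is an irreducible subvariety $S\subset Y$ of codimension $2$ such that, near a general point of $S$:
\begin{itemize}
\item $Y$ is smooth and $S$ is the transverse intersection of two smooth divisors,
\item $L$ is unramified outside these divisors, with local monodromy $\varphi\colon\bZ^2\to G$.
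\end{itemize}
The node is \emph{rigid} if some factor $L_i$ of $L$ has the following property. For every smooth model $X$ of $L_i$, and every valuation $w$ of $L_i/\bC$ with center $S$ on $Y$, the rational map $X\dashrightarrow Y$ is defined at the generic point of the center of $w$ on $X$.

\begin{lemm}
\label{lemm:node}
If there is a rigid node of obstructed type, then no model resolves $L$.
\end{lemm}

\begin{proof}
Suppose that $Y'$ resolves $L$. Let $X$ be its normalization in $L_i$, and put $R:=\cO_{Y,S}$. Take a valuation of $K$ dominating $R$ and extend it to $L_i$. Let $y'\in Y'$ and $z\in X$ be the generic points of the centers. By rigidity,
\[
R\subset\cO_{X,z}\cap K=\cO_{Y',y'},
\]
where the equality holds because $Y'$ is normal and $X\to Y'$ is finite.

Let $\Gamma\subset Y'\times Y$ be the closure of the graph of $Y'\dashrightarrow Y$. Every point of $\Gamma$ over the generic point of $S$ is the center of a valuation as above, so its local ring is a local ring of $Y'$. Thus $\Gamma\times_Y\Spec R$ is normal, proper and birational over $\Spec R$, and has regular normalization in $L$. These properties persist after base change to the completed strict henselization $\kappa[[x,y]]$ of $R$, where $x$ and $y$ define the two divisors. Denote the resulting surface by $\hat\Gamma$.

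The rational rays in the positive quadrant correspond to monomial valuations of $\kappa[[x,y]]$. Those with divisorial center on $\hat\Gamma$ define a subdivision $\Delta$ of the quadrant. We claim that $\Delta$ is smooth for every $N_\omega$. This will contradict the assumption on the type.

The component $X_\omega$ of the normalization of $\hat\Gamma$ determined by $\omega$ is a resolution of the formal toric surface singularity with lattice $N_\omega$. As $X_\omega\to\hat\Gamma$ is finite, the rays of $\Delta$ are exactly those whose valuations have divisorial center on $X_\omega$. The minimal resolution of the singularity is toric, and every resolution is obtained from it by blowing up closed points \cite[Theorem 4.1]{Lip}.

At each stage of this sequence, the monomial divisors give an $N_\omega$-smooth subdivision, and consecutive ones meet in a point near which the surface agrees with the toric one. Indeed, blowing up such a point effects an ordinary star subdivision. Any other closed point is not the center of a monomial valuation, and blowing it up adds no monomial divisor. The claim follows.
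\end{proof}

For homomorphisms with cyclic image we use a pencil.

\begin{lemm}
\label{lemm:pencil}
Let $K$ be any function field of dimension $\ge 2$, let $G\neq 1$, $g\in G$, and let $a,b\ge 1$ be coprime. There is an \'etale $K$-algebra with monodromy group $G$ and with a rigid node of type $(i,j)\mapsto g^{ai+bj}$.
\end{lemm}

\begin{proof}
By the Riemann existence theorem, there is a connected $G$-cover $C\to\bP^1$ with local monodromy $g$ at $0$. We may include many pairs of branch points with monodromies $u$, $u^{-1}$, for each $u\in G$. Then $C/H$ has positive genus for every proper subgroup $H\subset G$.

Take a smooth model $Y$ of $K$ and a very ample line bundle $\cL$ such that $\omega_Y\otimes\cL$ is very ample. Let $s_0,s_1,s_2$ be general sections of $\cL$, with divisors $D_0,D_1,D_2$, and let $S$ be a component of $D_1\cap D_2$. By adjunction, none of $D_1$, $D_2$, $S$ is uniruled. Put
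\[
f:=s_1^as_2^b/s_0^{a+b}\in K .
\]

The subfield $\bC(f)$ is algebraically closed in $K$. To see this, let $B\to\bP^1$ be the cover corresponding to its algebraic closure. The map $Y\setminus D_0\to B$ is a morphism. Since $D_1$ and $D_2$ meet outside $D_0$, they map to the same point of $B$. The ramification index at this point divides $a$ and $b$, so it equals $1$. If $B$ had another point over $0$, a nonconstant function with its only pole there would pull back to a regular function on $Y$, which is impossible. So $B=\bP^1$.

It follows that the pullback of $C$ by $f$ is a Galois extension of $K$ with group $G$. Let $L$ be the \'etale algebra associated with $\Omega$. Then $S$ is a node of the required type. We prove rigidity in a form that will be used again:

\begin{itemize}
\item[$(\mathbf R)$] Let $X$ be a smooth projective variety and $\psi\colon X\dashrightarrow Y$ a dominant rational map, such that $f\circ\psi$ extends to a morphism $X\to\bP^1$. Let $w$ be a valuation of $\bC(X)/\bC$ whose center $T$ on $Y$ is $S$ or $D_1$. Then $\psi$ is defined at the generic point of the center of $w$ on $X$.
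\end{itemize}

This applies to any smooth model of a factor $L_i\neq K$. Indeed, $f\circ\psi$ then factors through a curve $C/H$ of positive genus, and a rational map from a smooth variety to such a curve is a morphism.

To prove $(\mathbf R)$, choose a sequence of blowups with smooth centers $\pi\colon\hat X\to X$ such that $\hat\psi:=\psi\circ\pi$ is a morphism. The fibers of $\pi$ are rationally chain connected. The rational curves in $D_1\cup D_2$ lie in countably many uniruled subvarieties, none of which contains $T$. So there is a point $y\in T\setminus D_0$ that lies on none of these curves.

Let $\hat z$ be a preimage of $y$ in the center of $w$ on $\hat X$, and $\Phi$ the fiber of $\pi$ through $\hat z$. The morphism $f\circ\hat\psi$ is constant on $\Phi$, with value $0$. Hence $\hat\psi(\Phi)\subset D_1\cup D_2$, and by the choice of $y$ we have $\hat\psi(\Phi)=\{y\}$. By Zariski's main theorem, $\psi$ is defined at $\pi(\hat z)$, which lies in the center of $w$ on $X$.
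\end{proof}

For a general homomorphism we blow up a linear quotient and cut by hyperplanes, following a method of Reichstein and Youssin \cite{RY}.

\begin{lemm}
\label{lemm:general}
For all $\varphi\colon\bZ^2\to G$ and $n\ge 2$, there is an \'etale algebra with monodromy group $G$, over some $n$-dimensional function field, with a rigid node of type $\varphi$.
\end{lemm}

\begin{proof}
Put $A:=\varphi(\bZ^2)$. Let $V$ be the sum of the regular representation of $G$ and $n$ trivial representations, and $r:=\dim V$. Choose $v_0\in V$ with stabilizer $A$, and coordinates centered at $v_0$ that diagonalize $A$, the last two being invariant.

Then $V/A$ is the toric variety of the positive orthant, for a lattice $\Lambda=\Lambda'\oplus\bZ^2$. The monodromy of $V\to V/A$ is a surjection $\Lambda\to A$ with kernel $\bZ^r$. Choose $u_1',u_2'\in\Lambda'$ with positive coordinates, mapping to $\varphi(1,0)$ and $\varphi(0,1)$, and put
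\[
u_1:=(u_1',2,1),\qquad u_2:=(u_2',1,1).
\]
These vectors lie in the interior of the orthant and are part of a basis of $\Lambda$. After star subdivisions at $u_1$ and then at $u_2$, the fan contains the smooth cone that they span.

The resulting modification of $V/A$ is the blowup of an ideal cosupported at the image of $v_0$, and $V/A\to V/G$ is \'etale at this point. Blowing up the corresponding ideal on a normal projective compactification of $V/G$, we obtain a model with a node of type $\varphi$. We intersect it with $r-n$ general hyperplanes. By Bertini's theorems, this gives an $n$-dimensional model $Y_0$, over which the $G$-cover is still irreducible and has a node of type $\varphi$.

Let $f_1,\ldots,f_n\in\bC(Y_0)$ be local coordinates at a general point $y_0$ of this node. For general cubic polynomials $q_1,\ldots,q_n$, put
\[
K:=\bC(Y_0)\bigl(\sqrt{q_1(f_1)},\ldots,\sqrt{q_n(f_n)}\bigr).
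\]
Every nontrivial subextension of $K/\bC(Y_0)$ is ramified along a general level set of some $f_j$, where the $G$-cover is unramified. So the monodromy group over $K$ is still $G$. The normalization $Y$ of $Y_0$ in $K$ is \'etale over $y_0$, and therefore has a node $S$ of type $\varphi$. The map $(f_1,\ldots,f_n)$ to $\bA^n$ is \'etale at the generic point of $S$. By Zariski's main theorem, $\cO_{Y,S}$ is a localization of the integral closure $R_0$ of $\bC[f_1,\ldots,f_n]$ in $K$.

Let $X$ be a smooth model of a factor of the algebra, $w$ a valuation with center $S$ on $Y$, and $z\in X$ the generic point of its center. Each $f_j$ factors through an elliptic curve, so it is a morphism $X\to\bP^1$. Since $w(f_j)\ge 0$, we have $f_j\in\cO_{X,z}$, and by normality $R_0\subset\cO_{X,z}$. Elements of $R_0$ that are units in $\cO_{Y,S}$ have value zero, so they are units in $\cO_{X,z}$. Thus $\cO_{Y,S}\subset\cO_{X,z}$, and $S$ is rigid.
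\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obs}]
The first assertion follows from Lemmas \ref{lemm:phi}, \ref{lemm:node}, and \ref{lemm:general}. If $(\mathbf O)$ fails, we take an obstructed $\varphi$ with cyclic image, generated by $g$. Then $\varphi(i,j)=g^{ai+bj}$, where $a$ and $b$ generate the integers modulo the order of $g$. They can be chosen positive and coprime, and we use Lemma~\ref{lemm:pencil} in place of Lemma~\ref{lemm:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
A pair $(Y,D)$ as in Proposition~\ref{prop:exist} exists, by resolution of singularities. The theorem follows from Propositions \ref{prop:exist} and \ref{prop:obs}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:list}]
Passing from $L$ to $K\times L$ adds a fixed point to $\Omega$. So we have to list the transitive groups that satisfy $(\mathbf N)$ and have no element of order $>3$.

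The groups in (a) and (b) have these properties. In case (b), a nontrivial element fixes at most one point, and this point is fixed by every element commuting with it.

For the converse, suppose that $h\in G$ commutes with all its conjugates. Their fixed sets have the same cardinality as $\Omega^h$, so they coincide with it, by $(\mathbf N)$. Hence $\Omega^h$ is $G$-stable, and is empty unless $h=1$.

By a theorem of Neumann \cite{Neu}, a finite group with no element of order $>3$ either has exponent at most $3$, or is isomorphic to $\bF_q^r\rtimes\bF_q^\times$, with $q\in\{3,4\}$. In a group of exponent at most $3$, conjugate elements commute, so we are in case (a). In the remaining groups, a point stabilizer meets $\bF_q^r$ trivially. It is then trivial or, by Sylow's theorem, conjugate to $\bF_q^\times$.
\end{proof}

\section{Adding variables}
\label{sect:stable}

We keep the notation of the proof of Lemma~\ref{lemm:pencil}. The obstruction in Theorem~\ref{theo:stable} comes from a divisor with inertia group of order $p$, on which the inertia jumps to order $p^2$.

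\begin{proof}[Proof of Theorem~\ref{theo:stable}]
We apply the construction to $\Omega=G$, an element $g$ of order $p^2$, and $(a,b)=(p,1)$. Let $c\in C$ be a point over $0$ with stabilizer $\langle g\rangle$, and let $Z$ be the normalization of $Y$ in $L$.

Over a general point of $S$, the branch of $Z$ that maps to a neighborhood of $c$ is the product of a smooth space with the normalization of
\[
\tau^{p^2}=x^py ,
\]
where $x$ and $y$ define $D_1$ and $D_2$. In this toric model there is a unique divisor over $D_1$. It is smooth, and its inertia group is $\langle g^p\rangle$. The locus over $S$ is a divisor in it, fixed pointwise by $g$. We obtain a $g$-stable prime divisor $E\subset Z$ over $D_1$, mapping to $c$, such that:
\begin{itemize}
\item $g^p$ acts trivially on $E$, and $g$ does not,
\item $g$ fixes pointwise a divisor in the normalization of $E$.
\end{itemize}

Suppose that $X$ is a smooth model of $L(t_1,\ldots,t_r)$ with regular $G$-action and smooth quotient. The equivariant map $X\dashrightarrow C$ is a morphism. Let $T\subset X$ be the center of the valuation defined by $E\times\bP^r\subset Z\times\bP^r$. There is a dominant $g$-equivariant rational map
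\[
E\times\bP^r\dashrightarrow T .
\]
On the normalization of the source, it is defined in codimension one. So $g^p$ acts trivially on $T$, and $g$ has a fixed point $z\in T$.

Since $z$ maps to $c$, its stabilizer is $\langle g\rangle$. As $X/G$ is smooth, the Chevalley--Shephard--Todd theorem shows that this stabilizer is generated by elements acting on the tangent space at $z$ as reflections. It is a cyclic $p$-group, so one of these is a generator, and $g$ acts as a reflection of order $p^2$. The fixed loci of $g$ and $g^p$ then coincide near $z$. It follows that $g$ acts trivially on $T$.

On the other hand, by $(\mathbf R)$, the map $X\dashrightarrow Y$ is defined at the generic point of $T$. By normality of $X$, so is the map $X\dashrightarrow Z$. This gives a dominant $g$-equivariant rational map $T\dashrightarrow E$, contradicting the fact that $g$ acts nontrivially on $E$.
\end{proof}

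\end{document}
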